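\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcounter{para}[subsection]
\newcommand{\para}[1]{\medskip\noindent\stepcounter{para}\textbf{\thesubsection.\alph{para}. #1.}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\x}{\mathtt{x}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[K3 lambda functions as Lambert series and infinite products]{K3 lambda functions as Lambert series and infinite products\\ --- mirror maps for all two dimensional nef-partitions ---}
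\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosono, Lian and Yau defined K3 lambda functions as the mirror maps of double planes branched along six lines. We express these functions, and the hypergeometric period itself rather than its square, by Lambert series and infinite products with explicit coefficients. The formulas are restrictions of formulas in seven variables, which invert the period map of double planes branched along a cubic and three lines. In the same way we obtain the mirror map of the gauge fixed double cover family of every two dimensional nef-partition. We also show that the basis of periods which Hosono, Lian and Yau conjectured to be integral is not integral, and we prove a corrected statement.
\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

The mirror map of the Legendre family is the elliptic lambda function, and its holomorphic period is $\omega_0={}_2F_1(\frac12,\frac12;1;z)$. Put
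$\theta_2=\sum q^{(n+1/2)^2}$, $\theta_3=\sum q^{n^2}$, $\theta_4=\sum(-1)^nq^{n^2}$,
and let $\chi$ be the non-trivial character modulo $4$. Besides the relations $\lambda=\theta_2^4/\theta_3^4$ and $\omega_0(\lambda)^2=\theta_3^4$, there are Jacobi's expansions
\begin{equation}\label{eq:Jacobi}
\begin{gathered}
\omega_0(\lambda)=1+4\sum_{n>0}\frac{q^n}{1+q^{2n}},\qquad
\sqrt{\lambda}\,\omega_0(\lambda)=4\sum_{n>0}\chi(n)\frac{q^{n/2}}{1-q^n},\\
\lambda=16q\prod_{n>0}\Big(\frac{1+q^{2n}}{1+q^{2n-1}}\Big)^8 .
\end{gathered}
\end{equation}

In dimension two, the Legendre family is replaced by the K3 double covers of $\PP^2$ branched along six lines. Their monodromy was determined in \cite{MSY}. Matsumoto \cite{Ma} inverted the period map by ten theta constants, and Matsumoto and Terasoma \cite{MT} proved a Thomae formula. Large complex structure limits (LCSLs) were constructed in \cite{HLTY}. Hosono, Lian and Yau \cite{HLY} then wrote the mirror maps $\lambda_k,\lambda_k^+$ at these points, and the square $\omega_0^2$, as rational functions of the theta constants and a form of weight four. They matched the local solutions with the theta constants by comparing finitely many coefficients, and left the integral structure of the solutions as a conjecture. They also placed the family in a class of double covers attached to nef-partitions, which was developed in \cite{HLLY,LLY}.

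In this paper we prove K3 analogues of \eqref{eq:Jacobi}, and we determine the mirror map for every nef-partition in dimension two. For a class $\beta$ in the Picard lattice of a surface with canonical class $K$, and for $t$ in the complexified lattice, we write
\[
\deg\beta=-K\cdot\beta,\qquad Q^\beta=e^{\pi i\,\beta\cdot t},\qquad
\beta>0\iff \beta^2\ge-1\text{ and }\deg\beta>0 .
\]
The results are the following.

\medskip\noindent$\bullet$ \underline{The K3 lambda functions} (Theorem \ref{thm:six}).
Each $\lambda_k$ and $\lambda_k^+$ is a Laurent monomial in six functions $\lambda^D$, indexed by the $(-1)$-curves $D$ of $Bl_3\PP^2$. With sums over $\Pic Bl_3\PP^2$, we have
\begin{align}
\omega_0(\lambda)&=1+4\sum_{\beta>0}c(\beta^2)\frac{Q^\beta}{1+Q^{2\beta}},\label{eq:w0}\\
\sqrt{\lambda^D}\,\omega_0(\lambda)&=2\sum_{\beta>0,\ \beta\equiv D\,(2)}\chi(-\beta\cdot D)\,c_1\Big(\frac{\beta^2+1}{4}\Big)\frac{Q^{\beta/2}}{1-Q^\beta},\label{eq:lam}
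\end{align}
where
\[
\sum c(n)q^n=\frac{\theta_4}{\theta_3}=1-4q+8q^2-\cdots,\qquad
\sum c_1(n)q^n=\prod_{n>0}(1-q^{2n-1})^6 .
\]
Moreover $\omega_0(\lambda)$, $\lambda_k$ and $\lambda_k^+$ are explicit infinite products.

\medskip\noindent$\bullet$ \underline{All nef-partitions} (Theorems \ref{thm:master} and \ref{thm:nef}).
The period map of double planes branched along a cubic and three lines is inverted by series and products over the Picard lattice of a cubic surface. The mirror map of each two dimensional nef-partition is obtained by setting some of the seven variables equal to $1$ and some equal to $-1$.

\medskip\noindent$\bullet$ \underline{The integral structure} (Theorem \ref{thm:integral}).
Conjecture 4.9 of \cite{HLY} is false as stated. The proposed basis becomes integral when the term $\pi^2\omega_0$ is removed from its second entry.

\medskip
By the family of a nef-partition we mean the gauge fixed family of \cite{HLLY,LLY}, whose branch locus contains the toric boundary. This is the family for which the GKZ system and the mirror map are defined. We make no claim in higher dimensions, and we do not use the theta formulas of \cite{HLY}.

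Modular expressions for K3 mirror maps with few parameters go back to Lian and Yau \cite{LY}; see \cite{HK} for a family with three parameters. Our main tools are the two lifts of Borcherds \cite{Bo2}. Clingher, Malmendier and Williams \cite{CMW} used such lifts to describe the coefficients of other K3 families. Wang and Williams \cite{WW} found an identity between additive and multiplicative lifts of weight one on $U^{\oplus2}\oplus D_{11}$, which is the closest precedent we know for the equality of \eqref{eq:G} and \eqref{eq:Z} below. Lemma \ref{lem:rigid} follows their method of restricting a form to its polar hyperplanes.

The paper is arranged as follows. In Section \ref{sec:cubic} we regard the coefficients of the cubic as modular forms and find their zeros and poles. In Section \ref{sec:inverse} we identify them with Borcherds lifts. Section \ref{sec:nef} treats nef-partitions, and Section \ref{sec:six} returns to six lines. Appendix \ref{app:lifts} states the results of Borcherds, and Appendix \ref{app:inputs} constructs the forms to be lifted.

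\section{\textbf{K3 surfaces from a cubic and three lines}}\label{sec:cubic}

\subsection{Laurent polynomials}
We write $\x^v=x^my^n$ for $v=(m,n)$. To a Laurent polynomial $g$ we attach a double cover of $(\C^*)^2$ and a two form,
\[
V_g:\ w^2=g(x,y),\qquad \varphi=\frac1{(2\pi i)^2}\frac{dx\wedge dy}{xy\,w}.
\]

\para{Factorized boundary terms}
Let $P$ be a lattice polygon with boundary lattice points $v_j$ in cyclic order. Given $b_j\in\C^*$, let $W_b$ be the Laurent polynomial supported on $\partial P$ whose part on each edge $[v_k,v_l]$ is
\begin{equation}\label{eq:edge}
b_k\x^{v_k}\prod_{j=k}^{l-1}\Big(1+\frac{b_{j+1}}{b_j}\x^{v_{j+1}-v_j}\Big)
\end{equation}
(cf. the superpotentials of \cite{CL}).

If $P$ is reflexive, the $v_j$ span the fan of a smooth toric surface $S$ with $-K_S$ nef, and all such surfaces arise in this way. The boundary curve $D_j$ has $D_j^2\ge-1$ if $v_j$ is a vertex, and $D_j^2=-2$ otherwise. The monomials in the $b_j$ which are invariant under rescaling $x$ and $y$ are
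\[
b^\alpha=\prod_jb_j^{D_j\cdot\alpha}\qquad(\alpha\in\Pic S).
\]
Expanding \eqref{eq:edge} gives
\begin{equation}\label{eq:eps}
W_b=\sum_j\epsilon_j\,b_j\x^{v_j}.
\end{equation}
Here $\epsilon_j=1$ at the vertices. In general $\epsilon_j$ is a polynomial, with constant term $1$, in the $b^{D_k}=b_{k-1}b_{k+1}/b_k^2$ with $D_k^2=-2$.

\para{The 27 exceptional classes}
Let $P_0=\Conv\{(2,-1),(-1,2),(-1,-1)\}$, with boundary points $v_j$ $(j\in\Z/9)$, vertices $v_0,v_3,v_6$, and toric surface $S_0$. The lattice $N=\Pic S_0$, with its canonical class $K$, is isomorphic to that of a cubic surface. Let $\cR$ consist of $K$ and the 27 exceptional classes $E$, defined by $E^2=E\cdot K=-1$. Recall that the orbits of $W(E_6)$ on $N/2N$ are as follows, where $\delta$ is a root:
\begin{equation}\label{eq:orbits}
\begin{matrix}
\text{class}&:&0&E+K&K&E&\delta&\delta+K\\
\text{size}&:&1&27&1&27&36&36\\
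\text{square mod }4&:&0&0&3&3&2&1
\end{matrix}
\end{equation}
If $\beta^2\equiv0,3\pmod 4$, we write $[\beta]$ for the unique element of $\cR$ congruent to $\beta$ or $\beta+K$ modulo $2N$. Otherwise we put $[\beta]=0$.

For $g=a+W_b$, the surface $V_g$ is birational to the double plane branched along the coordinate triangle and the cubic $g=0$. For general $g$ this sextic has twelve nodes. Three are the corners $\so_0,\so_3,\so_6$ of the triangle. The other nine, $\sn_j$, are the zeros of the factors in \eqref{eq:edge}. Conversely, a cubic form which does not vanish at the corners determines $a$ and $b$, once its zeros on each side are ordered.

Near $\so_k$ we use the coordinates $u=\x^{v_{k-1}-v_k}$ and $u'=\x^{v_{k+1}-v_k}$. After rescaling $w$, the surface is $w^2=uu'f$ with $f=uu'g$ and $f(\so_k)=b_k$, and $\varphi=\pm(2\pi i)^{-2}du\wedge du'/w$. The exceptional classes are the chains
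\[
E=D_{j+1}+\dots+D_l\qquad(k\in\{0,3,6\},\ \ k-3\le j<k\le l\le k+2),
\]
and we have
\begin{equation}\label{eq:bE}
b^E=\frac{b_j}{b_{j+1}}\,b_k\,\frac{b_{l+1}}{b_l}=\frac{f(\so_k)}{u(\sn_j)\,u'(\sn_l)} .
\end{equation}
Put $\Sigma_E=\{\sn_j,\so_k,\sn_l\}$ and $\Sigma_K=\{\so_0,\so_3,\so_6\}$. The exponents in \eqref{eq:bE} are the numbers $E\cdot D_i$. Adding them over a second chain, or over all $i$, we find
\begin{equation}\label{eq:parity}
\gamma\cdot\gamma'\equiv|\Sigma_\gamma\cap\Sigma_{\gamma'}|\pmod 2\qquad(\gamma,\gamma'\in\cR).
\end{equation}

\subsection{The period domain}
We use the basic theory of K3 surfaces as in \cite{Hu}. Let $\Lambda$ be the second cohomology of the K3 surface of a general $g$. It contains the pull-back $h$ of a line and the exceptional curves $e_{\sn}$ over the twelve nodes. Let $M$ be their primitive span, and put $T=M^\perp$. We write vectors of $(U\oplus N(2))\otimes\C$ as $(m,\xi,n)$, with square $2mn+2\xi^2$. The dual lattice consists of the vectors $\nu=(m,\beta/2,n)$ with $m,n\in\Z$ and $\beta\in N$. We call $\beta\bmod 2N$ the \emph{class} of $\nu$.

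\begin{lem}\label{lem:lattice}
The vectors $\mu_\gamma=\frac12\sum_{\sn\in\Sigma_\gamma}e_{\sn}$ $(\gamma\in\cR)$ lie in $M^*$. There is an isometry $T\simeq U\oplus N(2)$ such that, for $\nu\in T^*$, we have $\nu-\mu_\gamma\in\Lambda$ exactly when $\nu$ has class $\gamma$.
\end{lem}
\begin{proof}
The lattice $M$ is the invariant lattice of the covering involution, which fixes an elliptic curve and three rational curves. By \cite[Thm.\,4.2.2]{Ni}, $M$ has rank $13$ and discriminant group $(\Z/2)^7$. The even lattice of signature $(2,7)$ with this discriminant group is unique \cite[Sect.\,4.3]{Ni}, so $T\simeq U\oplus N(2)$.

The three rational curves have classes $\frac12(h-\sum e_{\sn})$, summed over the five nodes on a side. Together with $h$ and the $e_{\sn}$ they generate a lattice of discriminant $2^{13}/4^3=2^7$, hence they generate $M$. Each side contains zero or two points of $\Sigma_\gamma$, so $\mu_\gamma\in M^*$.

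Since $\mu_\gamma^2=-\frac32$, the class glued to $\mu_\gamma$ has square $3$ modulo $4$. By \eqref{eq:orbits} this defines a map $\cR\to\cR$, and by \eqref{eq:parity} it preserves products modulo $2$. As $\cR$ spans $N$, the map is injective. It fixes $K$, the only element with odd product with all of $\cR$. Hence it is an automorphism of the configuration of the 27 lines, that is, an element of $W(E_6)$. We compose the isometry with its inverse.
\end{proof}

Let $\cD$ be the cone of non-zero multiples of the vectors
\[
\Omega(t)=(1,\,t/2,\,-t^2/4),\qquad t\in N\otimes\C,\quad(\im t)^2>0,\quad\deg\im t>0 .
\]
It is one component of the cone over the period domain of $T$. Changing the sign of $N$ if necessary, we may assume that it contains the period of our general $g$. Let $\Gamma$ be the group of isometries of $T$ which preserve $\cD$ and act trivially on $T^*/T$. A modular form of weight $k$ is an invariant function on $\cD$, homogeneous of degree $-k$. For $\nu=(m,\beta/2,n)$ we have
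\begin{equation}\label{eq:pairing}
(\nu,\Omega(t))=n+\tfrac12\,\beta\cdot t-\tfrac m4\,t^2 .
\end{equation}
For $\gamma\in\cR$, let $\cH_\gamma\subset\cD$ be the union of the hyperplanes $\nu^\perp$, where $\nu\in T^*$ has square $-\frac12$ and class $\gamma$.

\begin{prop}\label{prop:sextic}
The K3 surface $X_\Omega$ with period $\Omega\in\cD$ is the resolution of a double plane branched along three distinct lines and a cubic. These curves and their twelve labelled intersection points, which may coincide, vary holomorphically with $\Omega$. Up to isomorphism they depend only on the $\Gamma$-orbit of $\Omega$.
\end{prop}
\begin{proof}
Choose a marked K3 surface with period $\Omega$ on which $h$ is nef. Then $|h|$ defines a double plane with simple singularities, unless there is an isotropic class $\eta\perp\Omega$ with $\eta\cdot h=1$. Write $\eta=\eta_M+\eta_T$. We have $\eta_T\neq0$, because the surface of a general $g$ is a double plane. So $\eta_M^2=-\eta_T^2$ is a positive element of $\frac12\Z$, and the Hodge index theorem forces $\eta_M=h/2$. This is impossible, since $h$ has degree one on the three rational curves above.

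Each class $\pm e_{\sn}$ is contracted to a singular point of the branch sextic, which we again call $\sn$. The sextic and these points vary holomorphically in the Kuranishi family. By the Torelli theorem they depend only on $\Gamma\Omega$, because $\Gamma$ extends to $\Lambda$ by the identity on $M$.

The sextics which come from the polynomials $g$ have seven moduli, so their periods contain an open subset of $\cD$. Splitting off three lines, with the prescribed intersection points, is a closed analytic condition. It therefore holds on all of $\cD$. The lines are distinct because the sextic is reduced. They are meromorphic sections of a finite cover of $\cD$, hence holomorphic.
\end{proof}

\subsection{Zeros and poles of the coefficients}
Where the three lines are not concurrent, we take them as the coordinate triangle. Then $(X_\Omega,\Omega)$ is birational to $(V_g,\varphi)$ for a Laurent polynomial $g=g_\Omega$ supported in $P_0$. It is unique up to rescaling $x$ and $y$, and can be chosen locally holomorphic in $\Omega$. Where the cubic also misses the corners, we write $g_\Omega=a+W_b$ and define
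\[
A(\Omega)=a,\qquad Z^\alpha(\Omega)=b^\alpha\quad(\alpha\in N).
\]
Multiplying $g$ by $c^2$ divides $\varphi$ by $c$. So $A$ and $Z^\alpha$ are meromorphic modular forms for $\Gamma$, of weights $2$ and $2\deg\alpha$.

\begin{prop}\label{prop:divisor}
{\rm(1)} The lines are concurrent exactly on $\cH_K$. In particular $A$ is holomorphic outside $\cH_K$.

{\rm(2)} The divisor of $Z^\alpha$ is $2\sum_{\gamma\in\cR}(\alpha\cdot\gamma)\cH_\gamma$.

{\rm(3)} Let $\nu\in T^*$ have square $-\frac12$. On $\nu^\perp$ we have $\pi^2(\nu,\Omega)^2Z^E=1$ if $\nu$ has class $E$ or $K$, and $\pi^2(\nu,\Omega)^2A=6$ if $\nu$ has class $K$.
\end{prop}
\begin{proof}
Let $\mathcal B$ be the divisor on which the lines are concurrent or the cubic passes through a corner. Outside $\mathcal B$, the forms $Z^\alpha$ are holomorphic and non-zero. Each of the four conditions defining $\mathcal B$ gives an irreducible family of sextics with six moduli, and a double plane has only countably many period points. Hence a general point of a component of $\mathcal B$ gives a general member of one of these families. Its singularities are nine nodes and one ordinary triple point, at which the three points of some $\Sigma_\gamma$ coincide.

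The root system $D_4$ of the triple point contains the three corresponding roots $e_{\sn}$. Let $2\nu$ be a fourth root orthogonal to them. Then $2\nu\in T$, $(\nu,\Omega)=0$ and $\nu-\mu_\gamma\in\Lambda$. So the component is a hyperplane of $\cH_\gamma$. Conversely, on a hyperplane $\nu^\perp\subset\cH_\gamma$ the vector $\nu-\mu_\gamma$ is a root orthogonal to $h$ and $\Omega$. It meets the three roots $e_{\sn}$ with $\sn\in\Sigma_\gamma$, so these points coincide. Thus $\mathcal B=\bigcup\cH_\gamma$, and (1) follows.

Near the triple point the family has the form
\[
w^2=uu'(\varepsilon+cu+c'u'+\cdots),\qquad \varphi=(2\pi i)^{-2}du\wedge du'/w,
\]
where $cc'\ne0$ and $\varepsilon$ vanishes on $\nu^\perp$. The substitution $u=-\varepsilon\xi/c$, $u'=-\varepsilon\xi'/c'$ leads in the limit to $w^2=\xi\xi'(1-\xi-\xi')$. The two sheets over the real triangle form a sphere through three $A_1$ points. Its rational class is orthogonal to the three $e_{\sn}$ in $D_4\otimes\mathbb Q$, so it is a multiple of $\nu$. The sphere is totally real, so its self-intersection is minus its orbifold Euler number, namely $-\frac12$. Its class is therefore $\pm\nu$. The integral of $(\xi\xi'(1-\xi-\xi'))^{-1/2}$ over the triangle is $2\pi$, and we obtain
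\begin{equation}\label{eq:vanishing}
\pi^2(\nu,\Omega)^2\sim\varepsilon/(cc')\qquad(\varepsilon\to0).
\end{equation}
In particular $\varepsilon$ vanishes to order two.

Suppose $\gamma=E=D_{j+1}+\dots+D_l$. Then $b_k=\varepsilon$, $u(\sn_j)\sim-\varepsilon/c$ and $u'(\sn_l)\sim-\varepsilon/c'$. Hence $b_{j+1},\dots,b_l$ are units times $\varepsilon$, and the other $b_i$ are units. So $b^\alpha$ is a unit times $\varepsilon^{\alpha\cdot E}$, and $b^E\sim cc'/\varepsilon$ by \eqref{eq:bE}.

Suppose $\gamma=K$. In homogeneous coordinates $u,u',u''$, write the lines as $x_1=u$, $x_2=u'$, $x_3=\delta u''-u-u'$, and let $f_0\neq0$ be the value of the cubic $f$ at $(0,0,1)$. Then $cc'/\varepsilon\sim f_0/\delta$. The change to the coordinates $x_i$ has determinant $\delta$, so it replaces $f$ by
\[
\delta^2f\big(x_1,x_2,(x_1+x_2+x_3)/\delta\big)=(f_0/\delta)(x_1+x_2+x_3)^3+O(1).
\]
Thus $b_i\sim cc'/\varepsilon$ for all $i$, and $a\sim6cc'/\varepsilon$. In both cases (2) and (3) follow from \eqref{eq:vanishing}.
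\end{proof}

\section{\textbf{The inverse period map}}\label{sec:inverse}

\subsection{The formulas}
Define $p(n)$ and $d(n)$, with the value $0$ for non-integral $n$, by
\[
\sum p(n)q^n=\prod_{n>0}(1-q^n)^{-3},\quad
\sum d(n)q^n=\frac{\theta_4(q)}{q\prod_{n>0}(1-q^{4n})^6}=\frac1q-2+8q^3-\cdots .
\]
Let $\delta_0,\delta_K$ be the characteristic functions of $2N$ and $K+2N$. For $\beta\in N$, let $\sigma(\beta)$ be the coefficient of $q^{\beta^2}$ in
\[
\frac1{\theta_3(q)}-\frac{2\delta_0(\beta)}{\theta_3(q^4)}-\frac{2\delta_K(\beta)}{\theta_2(q^4)} .
\]
We write $A(t)$, $Z^\alpha(t)$ for the values at $\Omega(t)$, and put
\[
\cT=\{t\in N\otimes\C\mid(\im t)^2>1,\ \deg\im t>0\}.
\]

\begin{thm}\label{thm:master}
On $\cT$ we have, for every exceptional class $E$ and every $\alpha\in N$,
\begin{gather}
A(t)=1+24\sum_{\beta>0}\sigma(\beta)\frac{Q^\beta}{(1-Q^\beta)^2},\label{eq:A}\\
Z^E(t)=-4\,G_E(t)^2,\quad G_E=\sum_{\beta>0,\ \beta\equiv E\,(2)}\chi(-\beta\cdot E)\,p\Big(\frac{\beta^2+1}8\Big)\frac{Q^{\beta/2}}{1-Q^\beta},\label{eq:G}\\
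Z^\alpha(t)=(-4)^{\deg\alpha}\,Q^\alpha\prod_{\beta>0}(1-Q^\beta)^{2d(\beta^2)\,\alpha\cdot[\beta]}.\label{eq:Z}
\end{gather}
\end{thm}

\begin{rem}\label{rem:tube}
If $\nu=(m,\beta/2,n)$ has square $-\frac12$ and $m\neq0$, then $\nu^\perp$ is given by $(t-\beta/m)^2=-1/m^2$. On it $(\im t)^2\le1/m^2$. So $\cT$ meets only the hyperplanes $Q^\beta=1$ with $\beta^2=-1$. It does not meet $\cH_K$, since $\beta\equiv K$ implies $\beta^2\equiv3\pmod 8$. On the other hand, $\cH_K$ contains $K+iy$ whenever $y^2=1$. Thus $\cT$ is the largest tube on which the expansions can hold.
\end{rem}

\subsection{Comparison with Borcherds lifts}

\begin{lem}\label{lem:rigid}
Let $\Psi$ be a modular form of weight two for a subgroup of finite index in $\Gamma$. If $\Psi$ has at most simple poles along $\cH_E\cup\cH_K$ and no other poles, then $\Psi=0$.
\end{lem}
\begin{proof}
For two distinct hyperplanes $\nu^\perp,\nu'^\perp$ of $\cH_E\cup\cH_K$ we have $(\nu,\nu')\in\frac12+\Z$. So $\nu,\nu'$ do not span a negative definite plane, and the hyperplanes are disjoint in $\cD$. The restriction of $(\nu,\Omega)\Psi$ to $\nu^\perp$ is therefore a holomorphic form of weight one in signature $(2,6)$. It vanishes by (B3) of Appendix \ref{app:lifts}. Hence $\Psi$ is holomorphic of weight $2<\frac52$, and (B3) applies again.
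\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:master}]
Put $n=\beta^2$. The usual bounds for partition functions show that $\sigma(\beta)$, $d(n)$ and $p(\frac{n+1}8)^2$ are $O(e^{(\pi+\varepsilon)\sqrt n})$ for every $\varepsilon>0$. For $n\ge0$ we have $\beta\cdot\im t\ge\sqrt{n\,(\im t)^2}$. Also the number of $\beta>0$ with $\beta\cdot\im t\le C$ grows polynomially in $C$. So the right hand sides converge to meromorphic functions on $\cT$, and it suffices to prove the formulas near the cusp. We apply Appendix \ref{app:lifts}, in the Weyl chamber containing $-K$, to the forms $\Phi_1,\Phi_2,\Phi_3$ of Appendix \ref{app:inputs}.

The form $24\Phi_1$ has coefficient $24\sigma(\beta)$ at $(0,\beta/2,0)$, and $\sigma(0)=-1$. Its principal part has coefficient $-24$ at the vectors $\nu$ which define $\cH_K$, and no other terms. By (B1) its lift of weight two is the right hand side of \eqref{eq:A}, and has leading term $6/\pi^2(\nu,\Omega)^2$ along $\cH_K$. Proposition \ref{prop:divisor} and Lemma \ref{lem:rigid} give \eqref{eq:A}.

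The form $\Phi_2$ belongs to the lattice $L_E$ of Appendix \ref{app:inputs}. The map $(\frac m2,\frac\beta2,\frac n2)\mapsto\nu=(m,\frac\beta2,n)$ embeds $L_E^*$ in $T^*$, doubles the quadratic form, and takes $\mathbf Z(t/2)$ to $\Omega(t)$. So the lift $\Psi$ of $\Phi_2$ is a form of weight one on $\cD$. The principal part of $\Phi_2$ has coefficient $\pm\frac12$ exactly at the vectors with $\beta^2+4mn=-1$ and $\beta\equiv E$ or $K$. Hence the poles of $\Psi$ lie on $\cH_E\cup\cH_K$, with leading terms $\pm1/2\pi i(\nu,\Omega)$. Proposition \ref{prop:divisor} and Lemma \ref{lem:rigid} give $Z^E=-4\Psi^2$.

The coefficient of $\Phi_2$ at $(0,\frac\beta2,\frac n2)$ is $\frac12(-1)^n\chi(-\beta\cdot E)\,p(\frac{\beta^2+1}8)$ if $\beta\equiv E$, and is zero otherwise. Summing over $n=0,1$ in (B1) leaves the odd powers of $Q^{\beta/2}$, so $\Psi=C+G_E$ with $C$ constant. The translation $t\mapsto t+2E$ belongs to $\Gamma$ and changes the sign of $G_E$. Since it preserves $\Psi^2$, we have $C=0$. This proves \eqref{eq:G}.

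By (B2), the multiplicative lift of $2\Phi_3$ has weight two and divisor $2\sum(E\cdot\gamma)\cH_\gamma$. By Proposition \ref{prop:divisor} and (B3), it is a constant multiple of $Z^E$. This gives \eqref{eq:Z} for $\alpha=E$, up to a monomial factor. The term of lowest degree in $-4G_E^2$ is $-4Q^E$, which fixes that factor. Both sides of \eqref{eq:Z} are multiplicative in $\alpha$, and the exceptional classes generate $N$.
\end{proof}

\section{\textbf{Mirror maps from nef-partitions}}\label{sec:nef}

\subsection{The sixteen reflexive polygons}
Let $S$ be the toric surface of a reflexive polygon $P$. An \emph{embedding} of $\Pic S$ will mean an orthogonal decomposition
\begin{equation}\label{eq:embed}
N=\Pic S\oplus\bigoplus_{i=1}^{K_S^2-3}\Z F_i,\qquad F_i^2=-1,\qquad K=K_S+\sum F_i .
\end{equation}
We call $t\in\cT\cap(\Pic S\otimes\C)$ \emph{admissible} if $Q^\beta\ne1$ for all $\beta\neq\pm F_i$ with $\beta^2=-1$. For such $t$, the values $Z^\alpha(t)$ with $\alpha\in\Pic S$ are finite and non-zero.

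\begin{prop}\label{prop:polygons}
For every $S$ there is an embedding with the following property. If $t$ is admissible and $b^\alpha=Z^\alpha(t)$ for all $\alpha\in\Pic S$, then $(V_g,\varphi)$ with $g=A(t)+W_b$ is birational to $(X_{\Omega(t)},\Omega(t))$.
\end{prop}
\begin{proof}
Suppose first that $P\subset P_0$, so that $S$ is obtained from $S_0$ by contracting toric $(-1)$-curves. We embed $\Pic S$ by pull-back, and show by induction that $g=g_{\Omega(t)}$ up to rescaling $x$ and $y$. For $S_0$ this is the definition of $A$ and $Z^\alpha$.

Let $S\to S'$ contract $D_j$, and let $t'$ be admissible for $S'$. Then $t=t'+\varepsilon D_j$ is admissible for $S$ for small $\varepsilon\neq0$. The monomials $b^\alpha$ with $\alpha\in\Pic S'$ do not involve $b_j$. So we may let the $b_k$ $(k\ne j)$ converge, as $\varepsilon\to0$, to the given values $b_k'$ for $t'$. By \eqref{eq:Z}, $b_{j-1}b_{j+1}/b_j=Z^{D_j}(t)\to\infty$. Hence $b_j\to0$, and $W_b\to W_{b'}$ by \eqref{eq:edge}. The polynomial $g_{\Omega(t)}$ is holomorphic at $t'$ by Remark \ref{rem:tube}. Therefore $A(t')+W_{b'}$ and $g_{\Omega(t')}$ have the same polynomial invariants under $(\C^*)^2$. The first is a stable point, because its Newton polygon has $0$ in its interior. So they lie in the same orbit.

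In the list of reflexive polygons \cite{PR}, only two are not equivalent to a subpolygon of $P_0$. They are the cases $k=0,2$ of
\[
P^{(k)}=\Conv\{(-1,\pm1),(k-1,1),(3-k,-1)\},
\]
while $P^{(1)}\subset P_0$. We relate these by mutations (cf. \cite{ACGK}). Let $b_\pm$ be the parameters at $(\pm1,0)$, and $b',b''$ those at $(-1,\pm1)$. Let $\xi_1,\dots,\xi_4$ be the successive ratios along the top and bottom rows. Then
\[
xW_b=b'y\prod_{l\le k}(1+\xi_lx)+\frac{b''}y\prod_{l>k}(1+\xi_lx)+b_-+\frac{b'b''}{b_-}+\Big(b_++\frac{b'b''\xi_1\xi_2\xi_3\xi_4}{b_+}\Big)x^2 .
\]
The substitution $y\mapsto(1+\xi_{k+1}x)y$ preserves $\varphi$ and replaces $k$ by $k+1$. The monomials $b'b''/b_-^2$, $b_-b_+$ and $b_-\xi_l$ correspond to a basis $D_-,C,C_l$ of $\Pic S$. Here $C$ is the sum of the curves in a row, and $C_l$ is an initial part of a row. The non-zero products are $D_-^2=-2$, $C_l^2=-1$ and $D_-\cdot C=D_-\cdot C_l=1$. The degrees are $0,2,1$. These numbers do not depend on $k$, so the assertion for $P^{(1)}$ carries over.
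\end{proof}

\begin{lem}\label{lem:positive}
Let $\beta\in N$ satisfy $\beta^2\ge-1$, and let $\beta'$ be its projection to $\Pic S$. Then $\beta>0$ if and only if $\beta'>0$ or $\beta$ is one of the $F_i$. A class $\beta'>0$ is effective on $S$.
\end{lem}
\begin{proof}
By Riemann--Roch, positive classes are effective, both on $S$ and on a smooth cubic surface. On the latter, the $F_i$ are skew lines, and $\beta'$ is the push-forward under their contraction. This gives the ``only if'' part. For the converse, note that one of $\pm\beta$ is positive when $\beta\neq0$, because $K^\perp$ is even and negative definite.
\end{proof}

\subsection{The families and their mirror maps}
A nef-partition of $S$ is a partition $I_1\sqcup\dots\sqcup I_s$ of the indices $j$ such that each $B_i=\sum_{j\in I_i}D_j$ is nef and non-zero. Its family and coordinates are
\[
w^2=f_1\cdots f_s,\quad f_i=a_{i,0}+\sum_{j\in I_i}a_j\x^{v_j},\quad
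z^\alpha=\prod_ja_j^{D_j\cdot\alpha}\prod_i(-a_{i,0})^{-B_i\cdot\alpha}.
\]
The normalized periods $(\prod a_{i,0})^{1/2}\int\varphi$, over cycles in $\{w\neq0\}$, satisfy a GKZ system. The Frobenius method gives all its solutions \cite[Prop.\,2.1, Thm.\,1.2]{LLY}. They are series in the $z^\beta$ with $\beta$ effective, whose coefficients are polynomials in $\log z$. A solution is determined by its \emph{leading term}, the coefficient of $z^0$. Let $\omega_0$ and $\omega_\alpha$ be the solutions with leading terms $1$ and $\log(z^\alpha/4^{\deg\alpha})$. Thus
\[
\omega_0(z)=\sum_{\beta\text{ nef}}\frac{\prod_i(\frac12)_{B_i\cdot\beta}}{\prod_j(D_j\cdot\beta)!}\,z^\beta .
\]
The constant $4$ comes from $\psi(1)-\psi(\frac12)=\log4$ in the Frobenius method. Define $t\in\Pic S\otimes\C$ by $\pi i\,\alpha\cdot t=\omega_\alpha/\omega_0$. The \emph{mirror map} expresses $z$ in terms of $t$.

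Call $j$ a \emph{break} if $j$ and $j+1$ lie in different parts, and let $r$ be the number of breaks. Blowing up $D_j\cap D_{j+1}$ at each break gives a toric surface $\hat S$ with exceptional curves $F_1,\dots,F_r$. For $j\in I_i$, the proper transform of $D_j$ has square $B_i\cdot D_j-2\ge-2$. So $\hat S$ belongs to a reflexive polygon $\hat P$. Proposition \ref{prop:polygons}, applied to $\hat S$, gives an embedding \eqref{eq:embed} which begins with $F_1,\dots,F_r$. We put
\[
\hat t=t-F_1-\dots-F_r .
\]
At $\hat t$ we have $Q^{F_i}=-1$ for $i\le r$, and $Q^{F_i}=1$ for $i>r$. Finally, put $\kappa_i=1+b_jb_k$ if $s\ge2$ and $I_i$ contains indices $j,k$ with $v_j=-v_k$. Put $\kappa_i=1$ in all other cases.

\begin{thm}\label{thm:nef}
Let $R=A(t)$ if $s=1$, and $R=Z^{F_1}(\hat t)$ if $s\ge2$. Define $b$ by $b^\alpha=Z^\alpha(\hat t)/R^{\deg\alpha}$ for $\alpha\in\Pic S$. Then the mirror map and the holomorphic period are
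\begin{equation}\label{eq:mirror}
z^\alpha=(-1)^{\deg\alpha}\,b^\alpha\prod_j\epsilon_j^{D_j\cdot\alpha}\prod_i\kappa_i^{-B_i\cdot\alpha},\qquad
\omega_0(z)^2=R\,\kappa_1\cdots\kappa_s ,
\end{equation}
with $\epsilon_j$ as in \eqref{eq:eps}. For $s\ge2$ we have, summing over $\Pic S$,
\begin{equation}\label{eq:R}
\sqrt R=1+4\sum_{\beta>0}c(\beta^2)\frac{Q^\beta}{1+Q^{2\beta}},\qquad
\sum c(n)q^n=\theta_3^{K_S^2-4-r}\,\theta_4^{r-2}.
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{thm:nef}}
We work in the convex region $\mathcal U$ where all $D_j\cdot\im t$ are large. A \emph{unit} will mean a convergent series in the $Q^\beta$, with $\beta$ effective, whose constant term is $1$.

\para{Restricting the series}
By Theorem \ref{thm:master} and Lemma \ref{lem:positive}, $A(\hat t)$ is a unit, and so is $Z^\alpha(\hat t)/(-4)^{\deg\alpha}Q^\alpha$ for $\alpha\in\Pic S$.

Let $s\ge2$. The classes in the sum for $G_{F_1}(\hat t)$ have the form $2\beta+kF_1+2\sum_{i\ge2}m_iF_i$, with $\beta\in\Pic S$ and $k$ odd. Since $\chi(k)i^k=i$, such a class contributes
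\[
i\,(-1)^{m_2+\dots+m_r}\,p\Big(\frac{4\beta^2-k^2-4\sum m_i^2+1}8\Big)\frac{Q^\beta}{1+Q^{2\beta}} .
\]
For $\beta=0$ only $F_1$ occurs, and it contributes $i/2$. For $\beta>0$, the sum of the coefficients over $k$ and the $m_i$ is $i$ times the coefficient of $q^{\beta^2}$ in
\[
\frac{\theta_2\,\theta_4^{r-1}\,\theta_3^{K_S^2-3-r}}{q^{1/4}\prod(1-q^{2n})^3}=2\,\theta_3^{K_S^2-4-r}\,\theta_4^{r-2}.
\]
Here we used $\theta_2\theta_3\theta_4=2q^{1/4}\prod(1-q^{2n})^3$. This proves \eqref{eq:R}. It follows, for all $s$, that $R$, $b^\alpha/(-4)^{\deg\alpha}Q^\alpha$, $\epsilon_j$ and $\kappa_i$ are units.

\para{Factorizing the branch curve}
Put $f_i=\kappa_i+\sum_{j\in I_i}\epsilon_jb_j\x^{v_j}$. The coordinates $z^\alpha$ of this member of the family are the expressions in \eqref{eq:mirror}.

\begin{lem}\label{lem:boundary}
Let $s\ge2$. Extend $b$ to $\hat b$ on $\partial\hat P$ by assigning $b_jb_{j+1}$ to $v_j+v_{j+1}$ at each break. Then $f_1\cdots f_s-W_{\hat b}$ is constant in $x,y$.
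\end{lem}
\begin{proof}
The support function of $\sum_{k\ne i}B_k$ is convex and non-negative. Its zero set, the union of the cones whose rays lie in $I_i$, is therefore a ray, a sector of angle at most $\pi$, or a line.

In the first two cases $I_i$ is an arc. If $D_j^2=-2$ with $j\in I_i$, then $B_i\cdot D_j\ge0$ forces $j\pm1\in I_i$. Hence $f_i$ is the polynomial defined by \eqref{eq:edge} on $\Conv\{0,v_j\,(j\in I_i)\}$, with the parameter $1$ at the origin. Here a segment counts as a polygon with two edges. In the third case $f_i=(1+b_j\x^{v_j})(1+b_k\x^{-v_j})$ is the product of two such polynomials.

The edge polynomials of a product are the products of the edge polynomials. At a break $j$, the factors $f_i$ supply the binomials $1+b_j^{-1}\x^{-v_j}$ and $1+b_{j+1}\x^{v_{j+1}}$. The two steps of $\partial\hat P$ through $v_j+v_{j+1}$ supply the same two. The remaining binomials also agree. So the boundary terms of $f_1\cdots f_s$ equal $W_{\hat b}$ up to a monomial factor. This factor is a constant, because $\hat P$ lies in the Newton polygon of $f_1\cdots f_s$. It equals $1$, because both coefficients at the vertex $v_j+v_{j+1}$ are $b_jb_{j+1}$.
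\end{proof}

\begin{prop}\label{prop:factor}
For $t\in\mathcal U$, the surface $w^2=f_1\cdots f_s$ with the form $\varphi$ is birational to the K3 surface with period $\sqrt R\,\Omega(\hat t)$.
\end{prop}
\begin{proof}
The point $\hat t$ is admissible for $\hat S$ by Lemma \ref{lem:positive}. For $s=1$ the claim is Proposition \ref{prop:polygons}, with $g$ divided by $R$.

Let $s\ge2$. Permutations of $F_1,\dots,F_r$ fix $K$ and $\hat t$, so \eqref{eq:Z} gives $Z^{F_i}(\hat t)=R$ for all $i\le r$. Since $\hat b^{F_i}=1$, we have $\hat b^\alpha=Z^\alpha(\hat t)/R^{\deg\alpha}$ on all of $\Pic\hat S$. By Proposition \ref{prop:polygons} and Lemma \ref{lem:boundary}, the surface with period $\sqrt R\,\Omega(\hat t)$ is
\[
w^2=A(\hat t)/R+W_{\hat b}=f_1\cdots f_s+\mu(t)
\]
with $\mu$ holomorphic on $\mathcal U$. We must show $\mu=0$.

Fix a break $j$, and rescale $x,y$ so that $b_j=b_{j+1}=1$. An ample class has a unique expression $\sum_{k\neq j,j+1}y_kD_k$, and all $y_k$ are positive. Hence the other $b_k$ tend to zero as $\im t$ tends to infinity in the ample cone. Two of the $f_i$ then tend to $1+\x^{v_j}$ and $1+\x^{v_{j+1}}$, and the others tend to $1$. Comparing constant terms shows $\mu\to0$.

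Near the point $\x^{v_j}=\x^{v_{j+1}}=-1$, the surface is thus $w^2=uu'+\mu$ in suitable coordinates, and $\varphi$ is a non-vanishing multiple of $du\wedge du'/w$. Its period over the vanishing sphere is $\sqrt\mu\,J(t)$, where $J$ is holomorphic and has a non-zero limit. For each $t$ with $\mu(t)\neq0$ this is a period of the K3 surface, because a birational map from a smooth surface to a K3 surface is a morphism. So it equals $\sqrt R\,(\nu,\Omega(\hat t))$ for some $\nu\in T^*$.

Suppose $\mu\not\equiv0$. As $T^*$ is countable, a single $\nu$ satisfies
\[
\mu J^2/R=(\nu,\Omega(\hat t))^2\quad\text{on }\mathcal U .
\]
The right hand side is a polynomial in $t$. It tends to zero along every ray with direction in $i$ times the ample cone, so it vanishes. This contradicts $\mu\not\equiv0$.
\end{proof}

\para{Identifying the solutions}
Put $\varpi=(R\kappa_1\cdots\kappa_s)^{1/2}$. A transcendental cycle has a multiple which avoids any given curve. So, by Proposition \ref{prop:factor}, for $\nu\in T^*$ the number $\varpi\,(\nu,\Omega(\hat t))$ is a normalized period over a rational cycle in $\{w\ne0\}$. By countability, the cycle can be taken locally constant for general $t$. By \eqref{eq:pairing}, the functions
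\begin{equation}\label{eq:solutions}
\varpi,\qquad\varpi\,\alpha\cdot t,\qquad\varpi\,t^2
\end{equation}
are therefore solutions of the GKZ system in the variables $z$ given by \eqref{eq:mirror}.

We have seen that $z^\alpha$ is $4^{\deg\alpha}Q^\alpha$ times a unit. By the implicit function theorem, the inverse relation has the same form. Hence $\varpi$ and $\pi i\,\varpi\,\alpha\cdot t$ have the leading terms $1$ and $\log(z^\alpha/4^{\deg\alpha})$. They equal $\omega_0$ and $\omega_\alpha$, which proves the theorem. \qed

\section{\textbf{The $\lambda_{K3}$ functions}}\label{sec:six}

\subsection{Series and products}
The family of six lines is given by
\[
f_1=a_0+a_1\frac yx+\frac{a_2}x,\qquad f_2=b_0+\frac{b_1}y+b_2\frac xy,\qquad f_3=c_0+c_1x+c_2y ,
\]
with the coefficients named as in \cite[Sect.\,4.1]{HLY}. Thus $S=Bl_3\PP^2$ and $r=s=3$. Let $E_1,E_2,E_3$ be the curves of the rays $(0,1),(-1,0),(1,-1)$, and let $H$ be the class of a line after their contraction. The coordinates of \cite{HLY} at the LCSLs $o_1$ and $o_1^+$ are the $z^\alpha$ for the following classes:
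\[
\begin{matrix}
z_1,\dots,z_4&:&E_1,&E_2,&E_3,&H-E_1-E_2-E_3,\\
\tilde z_1,\dots,\tilde z_4&:&E_1,&H-E_2-E_3,&E_2-E_1,&E_3-E_1 .
\end{matrix}
\]
The two Frobenius series of \cite{HLY} are one series written in these two bases. If $\lambda^\alpha$ denotes $z^\alpha$ as a function of $t$, then $\lambda_k$ and $\lambda_k^+$ are the $\lambda^\alpha$ for the two rows.

\begin{thm}\label{thm:six}
The formulas \eqref{eq:w0} and \eqref{eq:lam} hold. Moreover, put $F=F_1+F_2+F_3$. Then, with products over $N=\Pic S\oplus\bigoplus\Z F_i$,
\begin{align*}
\omega_0(\lambda)&=2\prod_{\beta>0}\big(1-(-1)^{\beta\cdot F}Q^\beta\big)^{d(\beta^2)\,F_1\cdot[\beta]},\\
\lambda^\alpha&=Q^\alpha\prod_{\beta>0}\big(1-(-1)^{\beta\cdot F}Q^\beta\big)^{2d(\beta^2)\,(\alpha-(\deg\alpha)F_1)\cdot[\beta]} .
\end{align*}
These expansions continue $\omega_0(\lambda)$ and $\lambda^\alpha$ meromorphically to $\cT\cap(\Pic S\otimes\C)$.
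\end{thm}
\begin{proof}
Here $K_S^2=6$, and all $\epsilon_j$ and $\kappa_i$ equal $1$. So \eqref{eq:R} becomes \eqref{eq:w0}, and \eqref{eq:mirror} reads
\[
\omega_0^2=Z^{F_1}(\hat t),\qquad\lambda^\alpha=(-1)^{\deg\alpha}Z^{\alpha-(\deg\alpha)F_1}(\hat t).
\]
The products follow from \eqref{eq:Z}. For a $(-1)$-curve $D$, \eqref{eq:G} gives $\lambda^D\omega_0^2=4G_D(\hat t)^2$. A class $\beta+2\sum m_iF_i$ enters $G_D(\hat t)$ with the extra sign $(-1)^{\sum m_i}$. Summing over the $m_i$ and using $\theta_4^3\prod(1-q^{2n})^{-3}=\prod(1-q^{2n-1})^6$, we obtain \eqref{eq:lam}.
\end{proof}

\begin{rem}
The variables of \cite[Sect.\,5.1]{HLY} are $q_1=Q^{H-E_2}$, $q_2=Q^{H-E_1}$, $q_3=Q^{H-E_1-E_2}$ and $q_4=-Q^{E_3}$. By \eqref{eq:w0}, the coefficient of $q_1q_2q_3^mq_4^n$ in $\omega_0^2$ is $8(-1)^nc(2-m^2-n^2)$, with $32$ added when $m=n=0$. The resulting values $96$, $-32$, $32$, $-8$ agree with \cite[Prop.\,5.7]{HLY}.
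\end{rem}

\subsection{The integral basis of periods}
Write $t=\sum t_kL_k$, where $L_k=H-E_k$ $(k\le3)$ and $L_4=H$, and put $M_{kl}=2L_k\cdot L_l$. The solutions of \cite[Prop.\,4.5]{HLY} are $\omega_0$, $\omega_k^{(1)}=\pi i\,t_k\omega_0$, and the result $\omega^{(2)}$ of applying $-\frac12\sum M_{kl}\partial_{\rho_k}\partial_{\rho_l}$ to the Frobenius series at $\rho=0$. Set
\[
\Pi=(\Pi_1,\dots,\Pi_6)=\Big(\omega_0,\ \frac{2}{(2\pi i)^2}\,\omega^{(2)},\ \frac2{2\pi i}\,\omega_1^{(1)},\dots,\frac2{2\pi i}\,\omega_4^{(1)}\Big).
\]
Conjecture 4.9 of \cite{HLY} asserts integral monodromy for the basis with $\omega^{(2)}+\pi^2\omega_0$ in place of $\omega^{(2)}$, that is, with second entry $\Pi_2-\frac12\Pi_1$.

\begin{thm}\label{thm:integral}
{\rm(1)} We have $\omega^{(2)}=\pi^2(t^2-1)\,\omega_0$.

{\rm(2)} The entries of $\Pi$ are the normalized periods over a $\Z$-basis of the transcendental lattice. Their monodromy is integral and preserves $\left(\begin{smallmatrix}-2&2\\2&0\end{smallmatrix}\right)\oplus(M_{kl})$.

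{\rm(3)} Some monodromy transformation sends $\Pi_2-\frac12\Pi_1$ to $\pm\frac12\Pi_1$. Hence the conjecture is false.
\end{thm}
\begin{proof}
(1) Regard each $D_j$ as a linear form in $\rho$ by replacing $L_k$ with $\rho_k$. The leading term of the Frobenius series is
\[
z^\rho\,\frac{\prod_{k\le3}\Gamma(\frac12+\rho_k)}{\Gamma(\frac12)^3\prod_j\Gamma(1+D_j)}
=\frac{z^\rho}{4^{\rho_1+\rho_2+\rho_3}}\Big(1+\frac{\pi^2}4\sum_{k\le3}\rho_k^2-\frac{\pi^2}{12}\sum_jD_j^2+\cdots\Big).
\]
On $S$ we have $L_k^2=0$ for $k\le3$, and $\sum D_j^2=-6$. So $\omega^{(2)}$ has the same leading term as $\pi^2(t^2-1)\omega_0$. The latter is a solution by \eqref{eq:solutions}, and (1) follows.

(2) By (1), $\Pi=\omega_0\cdot(1,\frac12(1-t^2),t_1,\dots,t_4)$. The projection $\Lambda\to T^*$ is onto, and $\hat t^{\,2}=t^2-3$. By Proposition \ref{prop:factor} and \eqref{eq:pairing}, the normalized periods over all integral cycles form the lattice $\frac12\sum\Z\Pi_k$. The transcendental lattice of a very general member $X$ is $T_X=U(2)^{\oplus2}\oplus\langle-2\rangle^{\oplus2}$ by \cite{MSY}, and $H_2(X,\Z)$ projects onto $T_X^*=\frac12T_X$. So the periods over $T_X$ form $\sum\Z\Pi_k$. The stated form gives the only quadratic relation among the $\Pi_k$, up to a scalar. Monodromy therefore multiplies it by a constant. Its determinant and signature show that this constant is $1$.

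(3) Consider the substitution $\Pi_1\mapsto2\Pi_2-\Pi_1$ which fixes the other entries. It preserves the form and is the identity modulo $2$. It acts by $t\mapsto-t/t^2$, so it preserves the component of the period domain. By \cite[Prop.\,2.7.3]{MSY}, every isometry of $T_X$ with these properties is a monodromy transformation up to sign. This one sends $\Pi_2-\frac12\Pi_1$ to $\frac12\Pi_1$.
\end{proof}

\begin{rem}
Part (1) is the quadratic relation of \cite[Prop.\,4.8]{HLY}, which was checked there to finite order. Part (2) explains the shift which was needed in \cite[Rem.\,5.5]{HLY} to match the theta functions. Indeed, $t'=t-E_3$ satisfies $-\frac12t'^2=\frac12(1-t^2)+t_3$. So the vector $\omega_0\cdot(1,-\frac12t^2,t_1,\dots,t_4)$ becomes an integral basis when $t$ is replaced by $t'$, and this replacement changes the sign of $Q^{E_3}$.
\end{rem}

\appendix

\section{\textbf{Borcherds lifts}}\label{app:lifts}

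Put $\ee(x)=e^{2\pi ix}$. Let $L=U(a)\oplus L_0$ be an even lattice of signature $(2,7)$, with $a\in\{1,2\}$. We write its vectors as $(m,\xi,n)$, with square $2amn+(\xi,\xi)$, and put $\mathbf Z(X)=(\frac1a,X,-\frac12(X,X))$.

A \emph{weakly holomorphic form of weight $\kappa$} for $L$ is a family $\Phi=(\Phi_x)_{x\in L^*/L}$ of holomorphic functions on the upper half plane, meromorphic at $i\infty$, such that $\Phi_x(\tau+1)=\ee(\frac12(x,x))\Phi_x(\tau)$ and
\begin{equation}\label{eq:Weil}
\Phi(-1/\tau)=\frac{\ee(5/8)\,\tau^\kappa}{|L^*/L|^{1/2}}\,\widehat\Phi(\tau),\qquad\widehat\Phi_x=\sum_y\ee(-(x,y))\Phi_y .
\end{equation}
Its \emph{coefficient at} $\xi\in L^*$ is the coefficient $\Phi[\xi]$ of $\ee(\frac12(\xi,\xi)\tau)$ in $\Phi_\xi$. The expansions below hold near the cusp, with $\im X$ in a Weyl chamber $\mathcal W$. In them, $\ell$ runs over the vectors of $L_0^*$ with $(\ell,\mathcal W)>0$. Modularity refers to a subgroup of finite index.

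\medskip\noindent\textbf{(B1)} \cite[Thms.\,14.3, 6.2]{Bo2}. Let $\Phi$ have weight $k-\frac52$, where $k=1$ or $2$. There is a meromorphic modular form of weight $k$ with the expansion
\[
C+\sum_\ell\sum_{n\bmod a}\Phi\big[(0,\ell,\tfrac na)\big]\sum_{j\ge1}j^{k-1}\,\ee\big(j(\ell,X)+\tfrac{jn}a\big).
\]
Here $C$ is a constant, equal to $-\Phi[0]/24$ if $a=1$ and $k=2$. The poles lie on the hyperplanes $\xi^\perp$ with $(\xi,\xi)<0$ and $\Phi[\xi]\ne0$. Each pair $\pm\xi$ contributes the leading term $\Phi[\xi]\,(-2\pi i(\xi,\mathbf Z))^{-k}$.

\medskip\noindent\textbf{(B2)} \cite[Thm.\,13.3]{Bo2}. Let $a=1$, and let $\Phi$ have weight $-\frac52$ and integral coefficients. There is a meromorphic modular form of weight $\Phi[0]/2$ with the expansion
\[
\ee((\rho,X))\prod_\ell\big(1-\ee((\ell,X))\big)^{\Phi[(0,\ell,0)]}
\]
for some vector $\rho$. Its divisor is the sum of $\Phi[\xi]\,\xi^\perp$ over the pairs $\pm\xi$ of negative square.

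\medskip\noindent\textbf{(B3)} In signature $(2,n)$ with $n\ge5$, a holomorphic modular form of weight $0$ is constant, and one of weight $k$ with $0<k<\frac n2-1$ is zero. These are the Koecher principle and the singular weight bound; see \cite[Sect.\,3]{Bo1}.

\section{\textbf{The forms $\Phi_1$, $\Phi_2$ and $\Phi_3$}}\label{app:inputs}

Put $q=\ee(\tau/4)$, $\vartheta_0=\theta_3(q^4)$ and $\vartheta_1=\theta_2(q^4)$, and let $\eta$ be the Dedekind function. Then $\vartheta_0+i^j\vartheta_1=\theta_3(i^jq)$, and $\tau\mapsto-1/\tau$ acts by
\[
(\vartheta_0,\vartheta_1)\mapsto\sqrt{\tau/2i}\,(\vartheta_0+\vartheta_1,\vartheta_0-\vartheta_1),\qquad\eta\mapsto\sqrt{\tau/i}\;\eta .
\]
For each form below, the rule for $\tau\mapsto\tau+1$ is clear from the exponents, so we check only \eqref{eq:Weil}. For the lattice $T$, the discriminant group is $N/2N$ and the Fourier kernel is $(-1)^{x\cdot y}$. The forms $\Phi_1$ and $\Phi_3$ can also be obtained by induction from $\Gamma_0(4)$, a construction used for $2$-elementary lattices in \cite{Bo3,Yo}.

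\begin{lem}
Let $\zeta_j(x)=i^{-jx^2}$. Then
\[
\Phi_1=\frac14\sum_{j=0}^3\frac{\zeta_j}{\vartheta_0+i^j\vartheta_1}-\frac{2\delta_0}{\vartheta_0}-\frac{2\delta_K}{\vartheta_1}
\]
is weakly holomorphic of weight $-\frac12$ for $T$.
\end{lem}
\begin{proof}
Since $x^2\equiv x\cdot K\pmod2$, we have $\widehat\delta_0=\zeta_0$, $\widehat\delta_K=\zeta_2$, $\widehat\zeta_0=2^7\delta_0$ and $\widehat\zeta_2=2^7\delta_K$. Completing the square gives $\widehat\zeta_1=(1-i)(1+i)^6\zeta_3=-8(1+i)\zeta_3$, and likewise $\widehat\zeta_3=-8(1-i)\zeta_1$. Comparing the six terms, we find
\[
\widehat\Phi_1(\vartheta_0,\vartheta_1)=-16\,\Phi_1(\vartheta_0+\vartheta_1,\vartheta_0-\vartheta_1).
\]
This is \eqref{eq:Weil}.
\end{proof}

Fix an exceptional class $E$. Let $N_E$ be the even sublattice of $E^\perp\subset N$, and put $L_E=U(2)\oplus N_E\oplus\Z(2E)$, where the last two summands carry the intersection form. The vector $K-E$ is characteristic in $E^\perp$ and has square $4$. Hence $N_E^*=E^\perp+\Z\frac{K-E}2$, and the three non-zero classes of $N_E^*/N_E\simeq(\Z/2)^2$ have odd square. So the discriminant group of $U(2)\oplus N_E$ has sixteen elements, of which six are isotropic. Define a function $\upsilon$ on it by $\upsilon(0)=1$, $\upsilon=-1$ on the other five isotropic elements, and $\upsilon=0$ elsewhere.

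A vector of $L_E^*$ has the form $(\frac m2,\frac\beta2,\frac n2)=x+\frac k2E$, with $x\in(U(2)\oplus N_E)^*$ and $k=-\beta\cdot E$. The $\beta$ which occur with $k$ odd are exactly those congruent to $E$ or $K$ modulo $2N$.

\begin{lem}
The family $\Phi_2=\frac12\,\chi(k)\,\upsilon(x)\,\eta^{-3}$ is weakly holomorphic of weight $-\frac32$ for $L_E$.
\end{lem}
\begin{proof}
Put $\iota(x)=\ee(\frac12(x,x))=\pm1$. Then $\widehat\iota=(6-10)\iota$ and $\upsilon=2\delta_0-\frac12(1+\iota)$, so $\widehat\upsilon=-4\upsilon$. On the remaining factor $\Z/4$ the kernel is $i^{kl}$, and $\widehat\chi=2i\chi$. As $|L_E^*/L_E|=64$, the right hand side of \eqref{eq:Weil} is $\ee(3/8)\,\tau^{-3/2}\Phi_2$. This is the transformation rule of $\eta^{-3}$.
\end{proof}

\begin{lem}
Put $\phi(x)=E\cdot[x]$ if $x^2\equiv3\pmod4$, and $\phi(x)=0$ otherwise. Put $\phi'(x)=\phi(x+K)$. Then $\Phi_3=\eta^{-6}(\vartheta_0\phi-\vartheta_1\phi')$ is weakly holomorphic of weight $-\frac52$ for $T$. Its coefficient at $(m,\frac\beta2,n)$ is $d(\beta^2+4mn)\,E\cdot[\beta]$.
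\end{lem}
\begin{proof}
We have $\widehat\phi(x)=E\cdot Y(x)$, where $Y(x)=\sum_{\gamma\in\cR}(-1)^{x\cdot\gamma}\gamma$. The 27 lines sum to $-9K$, so $Y(0)=-8K$. The ten lines meeting a line $E'$ sum to $-5(K+E')$, so $Y(E')=8E'$. The lines having odd product with a root $\delta$ form a double-six with sum $-4K$, so $Y(\delta)=0$. Finally, $Y(x+K)=-Y(x)$. By \eqref{eq:orbits} we obtain $\widehat\phi=8(\phi-\phi')$, and then $\widehat{\phi'}=-8(\phi+\phi')$. Thus
\[
\widehat\Phi_3=8\eta^{-6}\big((\vartheta_0+\vartheta_1)\phi-(\vartheta_0-\vartheta_1)\phi'\big),
\]
which gives \eqref{eq:Weil}. The coefficients are read from $\eta^{-6}(\vartheta_0-\vartheta_1)=\sum d(n)q^n$.
\end{proof}

\end{document}
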